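\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\length}{length}

\newtheorem*{teo*}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\title[Transverse paths and dynamical coherence]{Transverse paths and dynamical coherence in $\TT^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Potrie's theorems on $\TT^3$: dynamical coherence is open and closed among partially hyperbolic diffeomorphisms isotopic to Anosov, and a strongly partially hyperbolic diffeomorphism is dynamically coherent unless it has an attracting or repelling periodic torus. The center-stable foliation is obtained as the family of level sets of one explicit function, which increases along every path positively transverse to the center-stable bundle.
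\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{} The strong bundles of a partially hyperbolic diffeomorphism are always tangent to invariant foliations \cite{HPS}. The center-stable bundle need not be, even on $\TT^3$ \cite{RRU1}. When the expected invariant foliations exist, the diffeomorphism is called \emph{dynamically coherent}. Brin, Burago and Ivanov \cite{BBI2} proved coherence on $\TT^3$ for absolutely partially hyperbolic systems. The pointwise case was settled by Potrie \cite{Po}; complete statements are in Section \ref{s.results}.

\begin{teo*}[Potrie]
Among the partially hyperbolic diffeomorphisms of $\TT^3$ isotopic to Anosov, the dynamically coherent ones form an open and closed set. A strongly partially hyperbolic diffeomorphism of $\TT^3$ with no attracting or repelling periodic two-torus is dynamically coherent.
\end{teo*}

The purpose of this paper is to give a simpler proof.

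\subsubsection{} The proof in \cite{Po} describes the Reebless foliations of $\TT^3$ and establishes a quantitative criterion for global product structure. It then shows that the backward iterates of a foliation transverse to $E^u$ converge without merging. The second statement needs a separate analysis of the invariant branching foliations of \cite{BI} and of their torus leaves. This is also the scheme of \cite{HP1} and of the survey \cite{HP2}. The higher dimensional result of \cite{FPS} assumes a path of partially hyperbolic maps ending at the linear one.

None of these steps is needed here. We work with the paths that cross $E^{cs}$ in the positive direction, a family which is invariant from the start. Let $F$ be a lift of the diffeomorphism and $A$ its linear part. By Novikov's theorem no positive path in $\RR^3$ is closed. Unless there is a compact surface tangent to $E^{cs}$, positive paths join any two points of $\TT^3$, and so the classes of positive loops lie in a half-space. A fixed point argument gives such a half-space $\{\ell\geq0\}$ with $\ell\circ A=\lambda\ell$. In the absence of tori $\lambda>1$, and
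\[ h=\lim_{n\to\infty}\lambda^{-n}\,\ell\circ F^n \]
increases strictly along positive paths. Its level sets are the leaves. Global product structure and uniqueness come out as consequences, and one argument serves all isotopy classes.

\subsubsection{} Several ingredients are borrowed. Sets reachable by transversals go back to Novikov \cite{No}, the Euler characteristic count on their boundary to Goodman \cite{Go}, and cones of transverse homology classes to Sullivan \cite{Su}. Lemma \ref{l.boundary} is the analogue of the description of achronal boundaries in Lorentzian geometry \cite{HE}; for continuous plane fields it appears in Massoni's discussion of tautness \cite[Appendix B]{Ma}. The use of Novikov's theorem in this subject and the comparison of length with volume are due to Brin, Burago and Ivanov \cite{BBI1,BI}, and half-spaces are extracted from semigroups of translations in \cite{BBI2}. The function $h$ is a coordinate of Franks' semiconjugacy \cite{Fr}, which is also used to identify the leaves in \cite{Po,FPS}. Compact center-stable surfaces are known to be periodic and, in the strong three-dimensional case, pairwise disjoint \cite{RRU2,Ha}; we prove the cases we need directly.

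The contribution of this paper is to obtain the monotonicity of $h$ first, from the positive paths alone, and to deduce everything else from it.

\section{Definitions and quoted results}\label{s.defs}

\subsection{Partial hyperbolicity}
A $C^1$-diffeomorphism $f$ of $\TT^3=\RR^3/\ZZ^3$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $T\TT^3=E^{cs}\oplus E^u$, with $\dim E^u=1$, and $n_0>0$ such that
\[ \|Df^{n_0}v^u\|>2\max\{1,\|Df^{n_0}v\|\} \]
for all $x$ and all unit vectors $v^u\in E^u(x)$ and $v\in E^{cs}(x)$. It is \emph{strongly partially hyperbolic} if moreover $E^{cs}=E^s\oplus E^c$ and $f^{-1}$ is partially hyperbolic for the splitting $(E^c\oplus E^u)\oplus E^s$.

These conditions are $C^1$-open and the bundles depend continuously on $f$ \cite[Appendix B]{BDV}. The bundles $E^u$ and $E^s$ are uniquely integrable, and their foliations $\cF^u$ and $\cF^s$ have no closed leaves \cite{HPS}.

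\subsection{Invariant foliations}
Foliations are $C^0$, with $C^1$ leaves tangent to a continuous distribution. A partially hyperbolic $f$ is \emph{dynamically coherent} if it preserves a foliation tangent to $E^{cs}$. In the strong case the same is also required of $E^c\oplus E^u$. Following \cite{Po}, $f$ is \emph{almost dynamically coherent} if some two-dimensional foliation, not necessarily invariant, is transverse to $E^u$. Two foliations have \emph{global product structure} if, in $\RR^3$, each leaf of one meets each leaf of the other exactly once.

\subsection{The linear part}
We fix a lift $F:\RR^3\to\RR^3$ of $f$ and let $A\in GL(3,\ZZ)$ be the matrix with $F(x+\gamma)=F(x)+A\gamma$ for $\gamma\in\ZZ^3$. The difference $F-A$ is bounded. As in \cite{Po}, \emph{isotopic to Anosov} means that $A$ is hyperbolic.

\subsection{Three known theorems}
Apart from standard topology and the facts above, we rely only on the following.

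\begin{teo}[Novikov]\label{t.novikov}
Let $\cF$ be a two-dimensional foliation of $\TT^3$ transverse to a one-dimensional foliation without closed leaves. Then the leaves of the lift of $\cF$ to $\RR^3$ are properly embedded. In particular, each of them separates $\RR^3$ into two sides.
\end{teo}

Indeed, a Reeb component would force a closed transverse leaf \cite[Lemma 2.2]{BI}, so Novikov's theorem \cite{No} applies. See \cite{So} and \cite[Chapter 9]{CC} for this regularity.

\begin{teo}[Burago--Ivanov {\cite[Key Lemma]{BI}}]\label{t.BI}
A strongly partially hyperbolic diffeomorphism of $\TT^3$ which preserves orientations of $E^s$, $E^c$ and $E^u$ is almost dynamically coherent.
\end{teo}

\begin{teo}[Kneser \cite{Kn}, see also \cite{HH}]\label{t.kneser}
A one-dimensional foliation of $\TT^2$ without closed leaves is topologically the suspension of a circle homeomorphism without periodic points.
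\end{teo}

The last two are used only for Theorem B. Theorem \ref{t.BI}, on which \cite{Po} also depends, holds for incoherent systems as well and provides no invariance. Theorem \ref{t.kneser} serves only to show that the torus we find is embedded.

\section{Statement of results and plan of the paper}\label{s.results}

\subsection{Statements}
These are Theorems A and B of \cite{Po}, with their corollaries.

\begin{teoA}
Let $f:\TT^3\to\TT^3$ be partially hyperbolic, almost dynamically coherent and isotopic to Anosov. Then:
\begin{itemize}
\item[-] Exactly one $f$-invariant foliation $\cF^{cs}$ is tangent to $E^{cs}$, and every diffeomorphism $C^1$-close to $f$ is also dynamically coherent.
\item[-] $\cF^{cs}$ and $\cF^u$ have global product structure.
\item[-] If two eigenvalues of $A$ have modulus larger than $1$, they are real and distinct.
\end{itemize}
\end{teoA}

\begin{cor}\label{c.open}
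Dynamical coherence is $C^1$-open and closed among the partially hyperbolic diffeomorphisms of $\TT^3$ isotopic to Anosov.
\end{cor}

\begin{teoB}
Let $f:\TT^3\to\TT^3$ be strongly partially hyperbolic. Then one of the following holds:
\begin{itemize}
\item[-] Exactly one $f$-invariant foliation is tangent to $E^s\oplus E^c$.
\item[-] There is an embedded, periodic, repelling two-torus tangent to $E^s\oplus E^c$.
\end{itemize}
\end{teoB}

\begin{cor}\label{c.chain}
A strongly partially hyperbolic diffeomorphism of $\TT^3$ with no attracting or repelling periodic two-torus is dynamically coherent. This is the case if it is chain-recurrent.
\end{cor}

\subsection{Plan}
Section \ref{s.paths} introduces positive paths and \emph{walls}, which are the lifts of the tori we are looking for. Section \ref{s.foliation} builds the foliation when there is no wall. Section \ref{s.tori} studies walls, and Section \ref{s.proofs} concludes. For Theorem A alone one may skip Step 3 in Section \ref{s.foliation} and Subsection \ref{ss.embedded}.

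\section{Preliminaries on positive paths}\label{s.paths}

In Sections \ref{s.paths}--\ref{s.tori}, $f$ is partially hyperbolic and satisfies
\begin{itemize}
\item[(H)] some finite cover of $\TT^3$ has a two-dimensional foliation transverse to $E^u$.
\end{itemize}
This condition passes to iterates and to lifts to finite covers.

\subsection{The order}
Let $X$ be a unit vector field spanning $E^u$ on $\RR^3$ and let $\varphi_t$ be its continuous flow. Translations in $2\ZZ^3$ preserve $X$, and $F^2$ preserves its direction.

A piecewise $C^1$ path is \emph{positive} if all its one-sided velocities lie in $E^{cs}+(0,\infty)X$. Write $x\prec y$ if a positive path goes from $x$ to $y$. This relation is transitive. It is open in $\RR^3\times\RR^3$, because adding a small affine function of time to a positive path keeps it positive. Since $x\prec\varphi_t(x)$ for $t>0$, openness and periodicity give $\delta>0$ such that
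\begin{equation}\label{e.delta}
d(x,z)<\delta\quad\Longrightarrow\quad\varphi_{-1}(x)\prec z\prec\varphi_1(x).
\end{equation}
In particular, an unstable arc which nearly closes up produces a positive loop:
\begin{equation}\label{e.closing}
z=\varphi_t(x),\quad t\geq2,\quad d(x,z)<\delta\quad\Longrightarrow\quad z\prec\varphi_1(x)\prec z.
\end{equation}
All of this remains valid in $\RR^3/\Gamma$ for any subgroup $\Gamma\subset\ZZ^3$ preserving $X$.

\begin{lema}\label{l.noloop}
There is no positive loop in $\RR^3$.
\end{lema}

\begin{proof}
If $c$ is one, so is $F^{2n}(c)$, and by domination its unit tangent vectors approach $X$ uniformly. For large $n$, this loop crosses the leaves of the foliation given by (H) transversally, always in the direction of $X$. This is impossible, as these leaves separate $\RR^3$ by Theorem \ref{t.novikov}.
\end{proof}

\subsection{Future sets}
A \emph{future set} is an open set $U$ such that $x\in U$ and $x\prec y$ imply $y\in U$.

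\begin{lema}\label{l.boundary}
The boundary of a future set $U$ is a $C^1$ surface tangent to $E^{cs}$, possibly empty or disconnected. Near it, $U$ is the side into which $X$ points.
\end{lema}

\begin{proof}
By openness of $\prec$, if $x\in\overline U$ and $x\prec y$ then $y\in U$. Hence no two points of $\partial U$ are related.

Take affine coordinates $(v,t)\in\RR^2\times\RR$ centered at a point of $\partial U$, with $E^{cs}(0)$ horizontal and $X(0)$ pointing up. In a small box $\{|v|<r,\ |t|\leq r\}$, every nontrivial segment with $\Delta t\geq|\Delta v|$ is positive. So $(v,-r)\prec0\prec(v,r)$, which gives $(v,r)\in U$ and $(v,-r)\notin\overline U$. It follows that, in the box, $\partial U$ is the graph of a $1$-Lipschitz function and $U$ is the region above it.

Let $q_n\to q$ in this graph. Every limit direction of the chords $[q,q_n]$ lies in $E^{cs}(q)$, since otherwise some chord, suitably oriented, would be positive. So the graph has tangent plane $E^{cs}(q)$ at every point $q$. It is $C^1$ because $E^{cs}$ is continuous.
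\end{proof}

\subsection{Length and volume}

\begin{lema}\label{l.growth}
Let $G$ be a lift of $f^k$, $k\geq1$, and let $P$ be an $A^k$-invariant subspace on which all eigenvalues have modulus at most $1$. Then there are no nontrivial unstable arc $J$ and $R>0$ such that every $G^n(J)$, $n\geq0$, lies within distance $R$ of a translate of $P$.
\end{lema}

\begin{proof}
Suppose there are. For $x,y\in J$, the vector $G^n(x)-G^n(y)$ is within $2R$ of its orthogonal projection $w_n\in P$. Thus $w_{n+1}=A^kw_n+O(1)$, with an error lying in $P$, and the diameter of $G^n(J)$ grows at most polynomially. But $G^n(J)$ contains exponentially many points spaced at distance $2$ along the leaf. They are $\delta$-separated by \eqref{e.closing} and Lemma \ref{l.noloop}, a contradiction.
\end{proof}

\begin{cor}\label{c.spectrum}
The eigenvalues of $A$ are simple. If $A$ is hyperbolic, it preserves no proper nonzero rational subspace. If not, exactly one eigenvalue has modulus larger than $1$.
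\end{cor}

\begin{proof}
Lemma \ref{l.growth} with $P=\RR^3$ gives an eigenvalue of modulus larger than $1$, and $|\det A|=1$ gives one of modulus smaller than $1$. If the third has modulus $1$, we are done. Otherwise the characteristic polynomial is a cubic without rational roots, hence irreducible over $\QQ$.
\end{proof}

\begin{defi}
A \emph{wall} is a connected, properly embedded $C^1$ surface $\Sigma\subset\RR^3$ tangent to $E^{cs}$, which is invariant under a lift of a positive iterate of $f$, and on which some subgroup of $\ZZ^3$ of rank at most $2$ acts cocompactly.
\end{defi}

\section{Construction of the invariant foliation}\label{s.foliation}

\subsection{Statement}
In this section we assume that $F$ and all integer translations preserve the direction of $X$, and that \emph{there is no wall}.

\begin{teo}\label{t.main}
Under these assumptions, exactly one $f$-invariant foliation is tangent to $E^{cs}$. It has global product structure with $\cF^u$, and $A$ has a real eigenvalue larger than $1$.
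\end{teo}

To get uniqueness along with existence, we allow orders larger than $\prec$. A relation $<$ on $\RR^3$ is an \emph{admissible order} if it is transitive, irreflexive and open, contains $\prec$, and is preserved by $F^{\pm1}$ and by $\ZZ^3$. By Lemma \ref{l.noloop}, $\prec$ itself is admissible.

\begin{prop}\label{p.h}
For every admissible order there are $\lambda>1$ and a nonzero linear form $\ell$ with $\ell\circ A=\lambda\ell$, such that
\[ h=\lim_{n\to+\infty}\lambda^{-n}\,\ell\circ F^n \]
is continuous, $h-\ell$ is $\ZZ^3$-periodic, $h\circ F=\lambda h$, and $x<y$ implies $h(x)<h(y)$.
\end{prop}

\subsection{Periodicity of futures}
Fix an admissible order. Let $\Gamma$ be either $\ZZ^3$ or a rank two subgroup with $A\Gamma=\Gamma$, and let $N=\RR^3/\Gamma$. All lifts of iterates of $f$ act on $N$. For points of $N$, write $x<y$ if this holds for some lifts to $\RR^3$. This relation is open and transitive, and $I(x)=\{y\in N:x<y\}$ is a nonempty future set.

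\begin{lema}\label{l.periodic}
If $x<x$ in $N$ and $\partial I(x)$ is compact, then $I(x)=N$.
\end{lema}

\begin{proof}
The open set $\{z:x<z<x\}$ contains an unstable arc centered at $x$. Put $x_n=F^n(x)$. Iterating the arc gives $x_n<\varphi_{\pm1}(x_n)<x_n$ for large $n$. By \eqref{e.delta}, every $z$ with $d(z,x_n)<\delta$ then satisfies $x_n<z<x_n$, and so $I(z)=I(x_n)$.

By compactness of $\TT^3$, there are large $n<m$ and $\gamma\in\ZZ^3$ with $d(x_m+\gamma,x_n)<\delta$. Then $G=F^{m-n}+\gamma$ preserves $I(x_n)$. Hence $F^{-n}GF^n$, which is a lift of $f^{m-n}$, preserves $I(x)$.

Suppose that $I(x)\neq N$. By Lemma \ref{l.boundary}, $\partial I(x)$ is a nonempty finite union of closed orientable surfaces tangent to $E^{cs}$, and each of them is periodic. If $\Gamma$ has rank two, any component of their preimage in $\RR^3$ is a wall.

If $\Gamma=\ZZ^3$, the compact manifold $\overline{I(x)}$ carries the nonvanishing field $X$, which points inward along the boundary. By the Poincar\'e--Hopf theorem, $\chi(\partial I(x))=2\chi(\overline{I(x)})=0$. So some boundary component is a sphere or a torus, and any component of its preimage is a wall. Both cases contradict our assumption.
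\end{proof}

\subsection{Proof of Proposition \ref{p.h}}

\subsubsection*{Step 1: any two points of $\TT^3$ are related}
Let $y\in\TT^3$. Two of the points $\varphi_{2j}(y)$, $j\geq1$, are $\delta$-close, so \eqref{e.closing} gives $x\in\TT^3$ with $y<x<x$. By Lemma \ref{l.periodic}, $I(y)\supset I(x)=\TT^3$.

By openness and compactness of a fundamental domain, there is therefore $D>0$ such that every $x\in\RR^3$ satisfies
\begin{equation}\label{e.D}
\alpha<x<\beta\quad\text{for some }\alpha,\beta\in\ZZ^3\text{ within distance $D$ of }x.
\end{equation}

\subsubsection*{Step 2: the form $\ell$}
The set $S=\{\gamma\in\ZZ^3:0<\gamma\}$ is closed under addition and does not contain $0$.

It generates $\ZZ^3$. Indeed, let $\Lambda$ be the subgroup it generates. If $\alpha<x$ and $\alpha'<x$ with $\alpha,\alpha'\in\ZZ^3$, then with $\beta$ as in \eqref{e.D} both $\beta-\alpha$ and $\beta-\alpha'$ are in $S$. So the class of $\alpha$ modulo $\Lambda$ depends only on $x$. This function of $x$ is locally constant, hence constant. Replacing $x$ by $x+\gamma$ adds $\gamma$ to it, so $\Lambda=\ZZ^3$.

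The convex hull of $S$ does not contain $0$. Otherwise $0$ would be a convex combination of elements of $S$ with rational coefficients, and clearing denominators would give $0\in S$. Hence the closed convex cone $K$ of linear forms that are nonnegative on $S$ is not $\{0\}$. It contains no line, because $S$ spans $\RR^3$.

If $x<y$, choose $\alpha<x$ and $y<\beta$ as in \eqref{e.D}. Then $\beta-\alpha\in S$, and so for all $\ell\in K$
\begin{equation}\label{e.coarse}
x<y\quad\Longrightarrow\quad\ell(y)-\ell(x)\geq-2D\|\ell\|.
\end{equation}
For $\gamma\in S$ and $n\geq1$ we have $F(0)<F(n\gamma)=F(0)+nA\gamma$. Letting $n\to\infty$ in \eqref{e.coarse} gives $\ell(A\gamma)\geq0$. Thus $\ell\mapsto\ell\circ A$ maps $K$ into itself. Brouwer's theorem, applied to the rays of $K$, gives a nonzero $\ell\in K$ and $\lambda>0$ with $\ell\circ A=\lambda\ell$.

\subsubsection*{Step 3: $\lambda\neq1$}
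Suppose $\lambda=1$. This eigenvalue is simple, so we can rescale $\ell$ to have $\ell(\ZZ^3)=\ZZ$. Take $\Gamma=\ZZ^3\cap\ker\ell$, so that $N\cong\TT^2\times\RR$ with last coordinate $\ell$.

Since $\ell\circ F-\ell$ is bounded, the $n$-th iterate of an unstable arc lies in a slab $\{|\ell|\leq O(n)\}$ of $N$, of volume $O(n)$. Its length is exponential in $n$, so \eqref{e.closing} gives a point with $x<x$ in $N$.

By \eqref{e.coarse}, $\ell$ is bounded below on $I(x)$. On the other hand, $\ell(S)$ is a semigroup of nonnegative integers which generates $\ZZ$, so it contains all large integers. Given $y$ with $\ell(y)$ large, lift $x$ and $y$ to $\RR^3$ and use \eqref{e.D} to choose nearby integer points with $x<\alpha$ and $\beta<y$. Then $\beta-\alpha\in S+\Gamma$, so $x<y$ in $N$. Thus $I(x)\neq N$ has compact boundary, contradicting Lemma \ref{l.periodic}.

\subsubsection*{Step 4: the function $h$}
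Let $h=\lim\lambda^{-n}\ell\circ F^n$, where $n\to+\infty$ if $\lambda>1$ and $n\to-\infty$ if $\lambda<1$. Consecutive terms differ by $\lambda^{-n-1}\ell\circ(F-A)\circ F^n$, so the convergence is uniform. Hence $h$ is continuous, $h(x+\gamma)=h(x)+\ell(\gamma)$ and $h\circ F=\lambda h$. Apply \eqref{e.coarse} to $F^n(x)<F^n(y)$, multiply by $\lambda^{-n}$ and pass to the limit:
\begin{equation}\label{e.mono}
x<y\quad\Longrightarrow\quad h(x)\leq h(y).
\end{equation}
If $\lambda<1$, then $h$ is constant on unstable leaves, because unstable arcs shrink as $n\to-\infty$. By \eqref{e.delta} and \eqref{e.mono}, $h$ is then locally constant, which is absurd since $h-\ell$ is bounded. So $\lambda>1$.

\subsubsection*{Step 5: the inequality is strict}
Suppose $x<y$ and $h(x)=h(y)$. For small $t>0$ we have $x<\varphi_t(x)<y$. So $h$ is constant on a nontrivial unstable arc $J$, and hence on each $F^n(J)$. In particular these arcs stay uniformly close to translates of $\ker\ell$.

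If $A$ is not hyperbolic, this contradicts Lemma \ref{l.growth} with $P=\ker\ell$, by Corollary \ref{c.spectrum}.

If $A$ is hyperbolic, Corollary \ref{c.spectrum} gives $\ZZ^3\cap\ker\ell=\{0\}$. For large $n$, the arc $F^n(J)$ contains points $\varphi_{-1}(w)$ and $z=\varphi_t(w)$, with $t\geq2$, such that $d(w+\gamma,z)<\delta$ for some $\gamma\in\ZZ^3$. By \eqref{e.delta},
\[ \varphi_{-1}(w)+\gamma\prec z\prec\varphi_1(w)+\gamma. \]
As $h$ takes the same value at $z$ and $\varphi_{\pm1}(w)$, \eqref{e.mono} yields $\ell(\gamma)=0$. So $\gamma=0$, and \eqref{e.closing} contradicts Lemma \ref{l.noloop}. \qed

\subsection{Proof of Theorem \ref{t.main}}

\subsubsection*{Existence}
Apply Proposition \ref{p.h} to $\prec$. The set $\{h>t\}$ is a future set with boundary $h^{-1}(t)$. By Lemma \ref{l.boundary}, the level sets of $h$ are $C^1$ surfaces tangent to $E^{cs}$. They are permuted by $F$ and by $\ZZ^3$.

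The function $h\circ\varphi_1-h$ is continuous, periodic and positive, so
\begin{equation}\label{e.speed}
0<a\leq h\circ\varphi_1-h\leq b
\end{equation}
for some constants $a,b$. Therefore $h$ maps each unstable leaf homeomorphically onto $\RR$. Sending $(x,t)$ to the point at level $t$ on the unstable leaf of $x$ defines a homeomorphism $h^{-1}(0)\times\RR\to\RR^3$. So the level sets are connected and form a foliation, which has global product structure with the unstable foliation. It projects to an $f$-invariant foliation of $\TT^3$.

\subsubsection*{Uniqueness}
Let $\cG$ be the lift of any $f$-invariant foliation tangent to $E^{cs}$. Let $<$ be the transitive closure of the relation ``some positive path goes from $\cG(x)$ to $\cG(y)$''. It is open and invariant, and it contains $\prec$. By Theorem \ref{t.novikov} the leaf $\cG(x)$ has two sides. The one into which $X$ points is a union of leaves which positive paths cannot leave, so it contains every $y$ with $x<y$. Thus $<$ is irreflexive, and hence admissible.

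Let $\lambda',\ell',h'$ be given by Proposition \ref{p.h} for this order. If $y\in\cG(x)$, then $x<\varphi_t(y)$ for all $t>0$, so $h'(x)\leq h'(y)$. By symmetry, $h'$ is constant on the leaves of $\cG$.

Both $h$ and $h'$ satisfy an estimate of the form \eqref{e.speed}. So, for any nontrivial unstable arc $J$,
\[ \lambda=\lim_{n\to\infty}\length(F^n(J))^{1/n}=\lambda'. \]
This eigenvalue is simple, so $\ell'$ is a multiple of $\ell$, and $h'$ is the same multiple of $h$. Each level set of $h$ is thus partitioned into leaves of $\cG$, which are open in it. Being connected, it is a single leaf. \qed

\section{Walls and repelling tori}\label{s.tori}

Here we make no assumption on orientations. Let $\Sigma$ be a wall, invariant under a lift $G$ of $f^k$, and let $\Gamma$ be its full stabilizer in $\ZZ^3$. Since $G(\Sigma+\gamma)=\Sigma+A^k\gamma$, we have $A^k\Gamma=\Gamma$. By the definition of a wall, $\Sigma$ is at finite Hausdorff distance from a rational subspace $P$ of dimension at most $2$, and $\Gamma$ spans $P$.

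\subsection{The linear part in the presence of a wall}

\begin{prop}\label{p.rank}
The group $\Gamma$ has rank two, and $A$ is not hyperbolic.
\end{prop}

\begin{proof}
Suppose $\dim P\leq1$. Then $A^k$ acts on $P$ by $\pm1$. The complement of a closed $R$-neighborhood of $P$ containing $\Sigma$ is connected, so one side of $\Sigma$ lies in that neighborhood. This side is $G^2$-invariant and contains an unstable arc, contradicting Lemma \ref{l.growth}.

So $\dim P=2$. Then $A^k$ preserves a lattice in the line $\RR^3/P$, and hence has $1$ or $-1$ as an eigenvalue.
\end{proof}

\subsection{The strongly partially hyperbolic case}\label{ss.embedded}

\begin{prop}\label{p.torus}
If $f$ is strongly partially hyperbolic, then $\Sigma$ projects to an embedded, periodic, repelling torus in $\TT^3$.
\end{prop}

\begin{proof}
The surface $T=\Sigma/\Gamma$ is closed and embedded in $N=\RR^3/\Gamma\cong\TT^2\times\RR$. It is orientable, since $N$ embeds in $\RR^3$, and it carries the line field $E^s$. So it is a torus. As $\Sigma$ is connected, $\pi_1(T)\to\Gamma$ is onto, hence an isomorphism. Consequently $T$ separates the two ends of $N$, and by Mayer--Vietoris each side $\Omega$ of $T$ satisfies $H_1(\Omega)\cong H_1(N)$. (Homology has real coefficients.) Moreover $\Gamma$ preserves the sides of $\Sigma$, so $X$ descends to $N$.

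The group $\ZZ^3/\Gamma$ has rank one, so it has finitely many automorphisms. Replacing $G$ by a power, we may assume that it preserves the ends of $N$ and each translate $T'=T+\gamma$, $\gamma\in\ZZ^3$. To see that $T$ embeds in $\TT^3$, we must show that each $T'$ is equal to $T$ or disjoint from it.

Suppose instead that $T'$ meets both $T$ and a side $\Omega$ of $T$. By Peano's theorem and unique integrability of $E^s$, both tori are unions of stable leaves. So $O=T'\cap\Omega$ is a proper open subset of $T'$ saturated by stable leaves. By Theorem \ref{t.kneser}, $O$ is the suspension of a union of nonperiodic open intervals. Its components are therefore planes, and $H_1(O)=0$.

The two sides of $T'$ cut $\Omega\setminus O$ into nonempty open sets $W$ and $W'$, where $W'$ contains an end of $N$ and $W$ is relatively compact. By Mayer--Vietoris, the map
\[ H_1(W)\oplus H_1(W')\longrightarrow H_1(\Omega)\cong H_1(N) \]
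is injective. The second summand already maps onto $H_1(N)$, so $H_1(W)=0$.

Now $W$ is open and $G$-invariant, so it contains arbitrarily long unstable arcs. By \eqref{e.closing}, a positive loop passes through a point of $W$. The loop cannot meet $T$ or $T'$, because each of them separates $N$ and can be crossed in only one direction. So it lies in $W$ and is null-homologous. It then lifts to a positive loop in $\RR^3$, contradicting Lemma \ref{l.noloop}.

Thus $T$ embeds in $\TT^3$, and its image is periodic. The unstable arcs of a small fixed length centered on this image fill a neighborhood of it. Backward iteration contracts these arcs uniformly, so the torus is repelling.
\end{proof}

\section{Proofs of Theorems A and B}\label{s.proofs}

\subsection{Orientations}
Choose an even $k>0$ with $A^k\equiv\mathrm{Id}\pmod2$, and let $\hat f$ be the map induced by $F^k$ on the torus $\RR^3/2\ZZ^3$. On this torus all the invariant line bundles of $f$ are orientable, and $\hat f$ preserves their orientations. A wall for $\hat f$ is a wall for $f$.

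Suppose that $f$ satisfies (H) and has no wall. Theorem \ref{t.main} gives a unique $\hat f$-invariant foliation tangent to $E^{cs}$. The translations by $\ZZ^3$ and the map induced by $F$ commute with $\hat f$, so by uniqueness they preserve this foliation. It therefore descends to an $f$-invariant foliation of $\TT^3$. Any such foliation lifts to an $\hat f$-invariant one, so there is no other.

Global product structure is a property in $\RR^3$, so it is inherited. Finally, $A^k$ has a simple real eigenvalue larger than $1$. The corresponding eigenline is $A$-invariant, so $A$ has a real eigenvalue of modulus larger than $1$.

\subsection{Diffeomorphisms isotopic to Anosov}

\begin{proof}[Proof of Theorem A]
Condition (H) holds by hypothesis, and there is no wall by Proposition \ref{p.rank}. The previous subsection gives existence, uniqueness and global product structure. If two eigenvalues have modulus larger than $1$, one of them is real, and hence so is the other. They are distinct by Corollary \ref{c.spectrum}.

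A foliation transverse to $E^u$ is also transverse to the unstable bundle of every $C^1$-close diffeomorphism. Such a diffeomorphism has the same linear part, so it is dynamically coherent too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.open}]
Coherence implies almost coherence, so openness follows from Theorem A. Suppose that coherent diffeomorphisms $f_n$ converge to a partially hyperbolic $f$ isotopic to Anosov. Then $E^{cs}_{f_n}\to E^{cs}_f$, so for large $n$ the invariant foliation of $f_n$ is transverse to $E^u_f$. Theorem A applies to $f$.
\end{proof}

\subsection{Strongly partially hyperbolic diffeomorphisms}

\begin{proof}[Proof of Theorem B]
Theorem \ref{t.BI} applied to $\hat f$ gives (H). If there is no wall, we have obtained the unique invariant foliation. If there is one, Proposition \ref{p.torus} gives the torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.chain}]
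Apply Theorem B to $f$ and to $f^{-1}$. The orbit of an attracting or repelling torus is a proper attractor or repeller, and a chain-recurrent diffeomorphism of $\TT^3$ has neither.
\end{proof}

\end{document}
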